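# A short proof of the Hodge decomposition for $C_\infty$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Lazarev proved that the bar, Hochschild and cyclic complexes and the Tsygan bicomplex of a $C_\infty$-algebra split into eigenspaces of two shuffle operators. We give a short, self-contained proof of their theorem in full generality. We let the first operator act on noncommutative differential forms, treating each $dx$ as one more letter. Pairing each subset with its complement shows that on one-forms it equals twice the second operator. All the required compatibilities then follow from one fact: the shuffle operator commutes with derivations that take letters to Lie elements.

## 1. Introduction

### Known results

For commutative algebras over $\mathbb Q$, Barr [1] used a shuffle operator to split Harrison cohomology off Hochschild cohomology. The full decomposition is due to Quillen [18] and Gerstenhaber–Schack [9]. Its cyclic version is due to Feigin–Tsygan [7], Burghelea–Vigué-Poirrier [5], Loday [14] and Natsume–Schack [17].

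Hamilton and Lazarev [12, Theorems 7.11 and 8.3] proved these decompositions at chain level for arbitrary $C_\infty$-algebras, with or without a unit. This is the theorem proved here. Ginot [10] treats more general coefficients.

The simplest proofs I know follow one of two routes.

*Direct verification.* One uses a shuffle operator $s$ on the bar complex and a second operator $\tilde s=1\otimes s$ on the Hochschild complex, and checks four identities:

$$
sb'=b's,\qquad s(1-z)=(1-z)\tilde s,\qquad \tilde s\,b=b\,\tilde s,\qquad 2\tilde sN=Ns. \tag{1}
$$

Most of the work is in the last two. In [12], the third is proved by an induction on Lie monomials with auxiliary identities (Lemma 7.9(ii)). The fourth is proved by a separate signed expansion over all rotations, with a further commutator calculation (Lemma 8.1(i)). For strict algebras, compare [15, §§4.5–4.6].

*The Poincaré–Birkhoff–Witt theorem.* One identifies the tensor algebra with the symmetric algebra of the free Lie algebra. One then expresses the Hochschild complex through the adjoint action or through operadic modules. See [4, 6, 11] for Hochschild cohomology and [2] for the cyclic complex. Berest, Ramadoss and Zhang [3, §2.2] decompose the whole bicomplex in this way, in the Koszul dual setting. The operator $N$ again requires a separate lemma, proved in their appendix.

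### What is new

The contribution is the proof. We apply $s$ to the free algebra on the letters $x$ **and** $dx$, and observe that

$$
s=2\tilde s\quad\text{on one-forms modulo commutators.}
$$

This follows from the involution $I\leftrightarrow I^c$ on subsets. The four identities (1) then say that $s$ commutes with four derivations: $m$, $\operatorname{ad}x$, $L_m$ and $d$. So the argument for the easiest identity proves all four, and neither $b$ nor $N$ needs a calculation of its own.

The proof uses no PBW theorem, operad theory or descent combinatorics, and it quotes no result from [12] or elsewhere. It occupies Section 3. Section 4 derives the Harrison summands and the splitting of the periodicity sequence.

Several ingredients are known. The description of forms as cyclic words in $x$ and $dx$ is Kontsevich's [13]. Parts (a) and (c) of the Lemma below are standard, and I reproduce their short proofs essentially as in [12]. Identities in the symmetric group algebra closely related to part (b) appear in work of Whitehouse [19] and Fulman [8, §3], the latter by counting cyclic descents. The involution is suggested by the interpretation of Adams operations through coverings of the circle [16]. To my knowledge, the reduction of all of (1) to a single commutation rule is new.

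## 2. The theorem

### Conventions

As in [12], $K$ is an evenly graded commutative ring containing $\mathbb Q$. For a graded set $Y$ of *letters*, $K\langle\langle Y\rangle\rangle$ is the algebra of possibly infinite linear combinations of words in $Y$, with the coefficientwise topology. Maps are continuous, tensor products are completed, and spans are closed spans. Linear identities can therefore be checked on words.

Formulas are written for homogeneous elements, with the Koszul sign rule. A *Lie monomial* is a letter or an iterated graded commutator of letters. A *Lie element* is an element of the span of the Lie monomials. We write $\equiv$ for equality modulo the span of all graded commutators.

Let $V$ be a free graded $K$-module of any rank. Let $X$ be the topological basis of $(\Sigma V)^*$ dual to a homogeneous basis of $\Sigma V$. Put $T=K\langle\langle X\rangle\rangle$, and let $T_+=\prod_{x\in X}xT$ be the series without constant term. A **$C_\infty$-structure** on $V$ is a degree one derivation $m$ of $T$ that takes letters to Lie elements and satisfies $m^2=0$.

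For a letter $x$ and a word $y$, put $z(xy)=(-1)^{|x||y|}yx$. Thus $(1-z)(xy)=[x,y]$. On words of length $n$, put $N=1+z+\dots+z^{n-1}$.

### Forms

The algebra of noncommutative forms on $T$ is the free differential algebra on $X$, namely

$$
\Omega=K\langle\langle X\sqcup dX\rangle\rangle,\qquad |dx|=|x|+1 .
$$

The de Rham differential and the Lie derivative along $m$ are the derivations

$$
d:\ x\mapsto dx,\quad dx\mapsto 0;\qquad\qquad L_m:\ x\mapsto m(x),\quad dx\mapsto -d(m(x)).
$$

They act on $DR=\Omega/[\Omega,\Omega]$. Let $DR^p$ be the part with $p$ letters from $dX$.

The commutator of two words is the difference between a word and a signed rotation of it. Hence $DR$ consists of words up to signed rotation. Rotations can be made one letter at a time, so $[\Omega,\Omega]$ is spanned by commutators whose first entry is a letter.

A word containing exactly one letter from $dX$ has exactly one rotation beginning with that letter. So we have an isomorphism

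$$
\Theta:T_+\longrightarrow DR^1,\qquad \Theta(xy)=dx\cdot y .
$$

For a word $u$, the Leibniz rule gives one term of $du$ for each factorisation $u=vxw$ with $x$ a letter. That term is

$$
(-1)^{|v|}v\,dx\,w\equiv(-1)^{|v||xw|}dx\cdot wv,
$$

which is $\Theta$ of the corresponding term of $Nu$. Thus $N=\Theta^{-1}d$ on $T_+$.

### The complexes

Put $b'=m|_{T_+}$ and $b=\Theta^{-1}L_m\Theta$. Omitting an overall suspension, the complexes of [12] are:

- the **bar complex** $(T_+,b')$;
- the **Hochschild complex** $(T_+,b)$, with coefficients in $V^*$;
- the **cyclic complex** $(CC,b')$, where $CC=T_+/[T,T]=T_+/(1-z)T_+$;
- the **Tsygan bicomplex**

$$
(T_+,b)\xrightarrow{1-z}(T_+,b')\xrightarrow{\ N\ }(T_+,b)\xrightarrow{1-z}\cdots .
$$

The identities that make these complexes are not used in the proof. For completeness they are checked in §4.4.

### The statement

On any algebra $K\langle\langle Y\rangle\rangle$, let $\mu$ be the product and let $\Delta$ be the algebra homomorphism with $\Delta x=x\otimes1+1\otimes x$ for each letter $x$. The **shuffle operator** is $s=\mu\Delta$. Define $\tilde s$ on $T_+$ by $\tilde s(xy)=x\,s(y)$. For $j\ge0$ put

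$$
Q_j=\{u\in T_+: su=2^ju\},\qquad \widetilde Q_j=\{u\in T_+:\tilde su=2^ju\},
$$

and let $\overline Q_j$ be the image of $Q_j$ in $CC$. In [12] these modules are defined as images of Lagrange interpolation polynomials $e(j)$ and $\tilde e(j)$ in $s$ and $\tilde s$. Step 3 below shows that the definitions agree.

**Theorem** (Hamilton–Lazarev). *For every $C_\infty$-algebra, the bar, Hochschild and cyclic complexes are products of subcomplexes:*

$$
(T_+,b')=\prod_{j\ge1}(Q_j,b'),\qquad (T_+,b)=\prod_{j\ge0}(\widetilde Q_j,b),\qquad (CC,b')=\prod_{j\ge1}(\overline Q_j,b').
$$

*The Tsygan bicomplex is the product, over $j\ge0$, of the sub-bicomplexes*

$$
\Gamma_j:\quad \widetilde Q_j\xrightarrow{1-z}Q_j\xrightarrow{N}\widetilde Q_{j-1}\xrightarrow{1-z}\cdots\xrightarrow{1-z}Q_1\xrightarrow{N}\widetilde Q_0 .
$$

## 3. The proof

Call $g$ *primitive* if $\Delta g=g\otimes1+1\otimes g$. The commutator of two primitive elements is primitive, since the cross terms cancel. Hence all Lie elements are primitive. For Lie elements $g_1,\dots,g_n$, multiplying out $\Delta(g_1)\cdots\Delta(g_n)$ gives

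$$
s(g_1\cdots g_n)=\sum_{I\subseteq\{1,\dots,n\}}\varepsilon_I\,g_I\,g_{I^c}. \tag{2}
$$

Here $g_I$ is the product of the $g_i$ with $i\in I$, in increasing order, and $\varepsilon_I$ is the Koszul sign of the rearrangement. In particular, $s$ sends a word to a signed sum of its rearrangements.

**Lemma.** *The following hold in $K\langle\langle Y\rangle\rangle$, for any graded set $Y$.*

*(a) The operator $s$ commutes with every derivation $D$ that takes letters to Lie elements.*

*(b) For every letter $x$ and word $y$, we have $s(xy)\equiv 2\,x\,s(y)$.*

*(c) The operator $(s-2)(s-4)\cdots(s-2^n)$ annihilates every word of length $n\ge1$.*

*Proof.* (a) The maps $\Delta D$ and $(D\otimes1+1\otimes D)\Delta$ are both derivations along the homomorphism $\Delta$. They agree on each letter $x$ because $Dx$ is primitive, so they are equal. Applying $\mu$ gives $sD=Ds$.

(b) Apply (2) to the letters of $xy$. Since $\varepsilon_{I^c}=(-1)^{|g_I||g_{I^c}|}\varepsilon_I$, the terms indexed by $I$ and $I^c$ differ by the commutator $\varepsilon_I[g_I,g_{I^c}]$. Exactly one of $I$ and $I^c$ contains $1$, and the terms with $1\in I$ sum to $x\,s(y)$.

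(c) Let $F_p$ be the span of the nonempty products of at most $p$ Lie monomials, so that $F_0=0$. By (2), $s$ preserves each $F_p$. In a product of $p$ Lie monomials, a signed interchange of adjacent factors changes the product by an element of $F_{p-1}$. So for $n=p$, each of the $2^p$ terms of (2) equals $g_1\cdots g_p$ modulo $F_{p-1}$. Hence $(s-2^p)F_p\subseteq F_{p-1}$. A word of length $n$ lies in $F_n$, and (c) follows. ∎

**Proof of the Theorem.**

*Step 1: $s$ acts on forms.* Apply the Lemma to $\Omega$, with $Y=X\sqcup dX$. The derivations $d$ and $\operatorname{ad}a=[a,-]$, for $a\in Y$, take letters to Lie elements. So does $L_m$, because $m(x)$ is a Lie element and the derivation $d$ preserves Lie elements. By (a), $s$ commutes with all of them.

Since $s$ commutes with each $\operatorname{ad}a$, it preserves $[\Omega,\Omega]$ and acts on each $DR^p$. Part (b), for the letter $dx$, says that $s(dx\cdot y)\equiv2\,dx\cdot s(y)$. In other words,

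$$
\Theta^{-1}s\,\Theta=2\tilde s. \tag{3}
$$

*Step 2: the four identities.* The map $b'$ is the restriction of $L_m$ to $T_+$, so $sb'=b's$. Step 1 also gives

$$
\begin{aligned}
s(1-z)(xy)&=s[x,y]=[x,sy]=(1-z)\tilde s(xy),\\
2\tilde s\,b&=\Theta^{-1}sL_m\Theta=\Theta^{-1}L_ms\,\Theta=2b\,\tilde s,\\
2\tilde sN&=\Theta^{-1}sd=\Theta^{-1}ds=Ns.
\end{aligned}
$$

This proves (1). Consequently

$$
b'Q_j\subseteq Q_j,\qquad (1-z)\widetilde Q_j\subseteq Q_j,\qquad b\,\widetilde Q_j\subseteq\widetilde Q_j,\qquad NQ_{j+1}\subseteq\widetilde Q_{j}. \tag{4}
$$

*Step 3: eigenspaces.* The differences $2^i-2^j$ with $i\ne j$ are invertible in $K$. By (c), the part of $T$ of length $n\ge1$ is therefore the direct sum of the eigenspaces of $s$ for $2,4,\dots,2^n$. The projections are the Lagrange interpolation polynomials in $s$. Also $s(1)=1$, and $\tilde s$ acts as $s$ on each factor of $T_+=\prod_x xT$. Taking products over all lengths gives

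$$
T_+=\prod_{j\ge1}Q_j=\prod_{j\ge0}\widetilde Q_j,\qquad Q_0=0 .
$$

With (4), this splits the bar complex, the Hochschild complex and the Tsygan bicomplex as stated. The bicomplex $\Gamma_j$ ends at $\widetilde Q_0$ because $Q_0=0$.

Finally, $CC$ is the cokernel of $1-z$, which is the product of the maps $\widetilde Q_j\to Q_j$. Hence

$$
CC=\prod_{j\ge1}Q_j/(1-z)\widetilde Q_j=\prod_{j\ge1}\overline Q_j,
$$

and $b'$ preserves each factor by (4). ∎

**Remark.** The same proof splits every complex $(DR^p,L_m)$ into eigenspaces of $s$, compatibly with $d$. It also explains why $N$ lowers the index by one. The map $d$ preserves eigenvalues of $s$, and by (3) the eigenvalue of $s$ on $\Theta\widetilde Q_j$ is $2^{j+1}$.

## 4. Complements

The Theorem is now proved. This section recovers the main companion results of [12].

### 4.1 The Harrison summands

Let $\mathfrak g\subset\Omega$ be the Lie algebra of Lie elements. Let $DR_{\rm Lie}$ be the quotient of $\mathfrak g\otimes\mathfrak g$ by the relations

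$$
u\otimes v=(-1)^{|u||v|}v\otimes u,\qquad [u,v]\otimes w=u\otimes[v,w].
$$

Derivations of $\mathfrak g$ act on $DR_{\rm Lie}$ by the Leibniz rule. They commute with the map $l:DR_{\rm Lie}\to DR$ given by $l(u\otimes v)=uv$. The *Harrison complex* is $(DR^1_{\rm Lie},L_m)$, and the *cyclic Harrison complex* is $(DR^0_{\rm Lie},L_m)$.

**Proposition** ([12, Propositions 7.13 and 8.9]). *The map $l$ gives isomorphisms of complexes $DR^1_{\rm Lie}\cong\Theta\widetilde Q_1$ and $DR^0_{\rm Lie}\cong\overline Q_2$.*

*Proof.* First, $Q_1$ is the module of Lie elements of $T$. Lie elements lie in $Q_1$ by (2). Conversely, let $u\in Q_1$ have length $n$. Then $\prod_{j=2}^n(s-2^j)u$ is an invertible multiple of $u$, and it lies in $F_1$ by the proof of (c).

For each $x\in X$, fix the total number of occurrences of $x$ and $dx$. The modules in question are products of the resulting finitely generated pieces, and $l$, $d$ and $s$ respect these pieces. To prove bijectivity we may therefore work with finite sums of a fixed length $n\geq 1$.

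Take a tensor product of two Lie monomials, and choose an occurrence of a letter $a$ in it. The relations rewrite the tensor as $a\otimes u$ with $u$ a Lie element. To see this, put the factor containing $a$ first, and move the brackets surrounding $a$ to the second factor one at a time.

Thus every element of $DR^1_{\rm Lie}$ has the form $\sum_x dx\otimes u_x$ with $u_x\in Q_1$. Its image is $\Theta(\sum_x xu_x)$, which vanishes only if every $u_x$ does. These images make up $\Theta\widetilde Q_1$, which proves the first isomorphism.

Likewise, $l(DR^0_{\rm Lie})$ is the image of $\widetilde Q_1$ in $CC$. By (b), the projection $T_+\to CC$ maps each $\widetilde Q_j$ into $\overline Q_{j+1}$. The projection is surjective, so each of these maps is surjective. Hence $l(DR^0_{\rm Lie})=\overline Q_2$.

Suppose that $\omega\in DR^0_{\rm Lie}$ and $l(\omega)=0$. Then $l(d\omega)=0$, so $d\omega=0$ by the first isomorphism. The derivation $dx\mapsto x$, $x\mapsto0$ takes $d\omega$ to $n\omega$. Hence $\omega=0$. ∎

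### 4.2 The periodicity sequence

On words of length $n$, the operator $N/n$ is the projection onto $\ker(1-z)$ along $\operatorname{im}(1-z)$. So the sequence

$$
0\to CC\xrightarrow{N}T_+\xrightarrow{1-z}T_+\xrightarrow{N}\cdots
$$

is exact. Its direct factor $0\to\overline Q_{j+1}\to\widetilde Q_j\to\cdots\to\widetilde Q_0\to0$ is then exact and of finite length. Hence $N$ identifies $HC\langle j\rangle:=H(\overline Q_{j+1},b')$ with the total cohomology of $\Gamma_j$.

The bicomplex $\Gamma_{j+1}$ contains a copy of $\Gamma_j$ shifted by two columns, with quotient $\widetilde Q_{j+1}\to Q_{j+1}$. Suppose that $V$ is unital. Then the bar complex is contractible by the usual homotopy, dual to insertion of the unit. Its direct factor $Q_{j+1}$ is therefore acyclic, and the quotient has cohomology $HH\langle j+1\rangle:=H(\widetilde Q_{j+1},b)$. We obtain the long exact sequence of [12, Proposition 8.8], without passing to normalised cochains:

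$$
\cdots\to HC^{n-2}\langle j\rangle\xrightarrow{S}HC^{n}\langle j+1\rangle\xrightarrow{I}HH^{n}\langle j+1\rangle\xrightarrow{B}HC^{n-1}\langle j\rangle\to\cdots .
$$

### 4.3 Coefficients in $V$

Up to a shift, the Hochschild complex with coefficients in $V$ is $\operatorname{Der}(T)$ with differential $[m,-]$. Let $T_j$ be the $2^j$-eigenspace of $s$ on $T$. A derivation is determined by its values on letters, so

$$
\operatorname{Der}(T)=\prod_{j\ge0}\{\xi:\xi(X)\subseteq T_j\}.
$$

Let $\xi$ lie in the $j$-th factor. By the Leibniz rule, its value on a Lie monomial is a sum of terms $\pm\operatorname{ad}(g_1)\cdots\operatorname{ad}(g_r)\,\xi(x)$, with the $g_i$ Lie monomials. These terms lie in $T_j$ by (a). Therefore

$$
[m,\xi](x)=m(\xi x)-(-1)^{|\xi|}\xi(mx)\in T_j,
$$

and each factor is a subcomplex. Since $T_1$ consists of the Lie elements, the factor with $j=1$ is the Harrison complex with coefficients in $V$.

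### 4.4 The bicomplex identities

The derivations $L_md+dL_m$ and $L_m^2$ vanish on letters, so they are zero. This gives $bN=-Nb'$ and $b^2=0$. Also $N(1-z)=(1-z)N=0$, because $z^n=1$ on words of length $n$.

Let $u$ and $w$ be words in $X$, with $u$ of length $r\ge1$. The rotation argument of Section 2 gives $\Theta^{-1}(du\cdot w)=(1+z+\dots+z^{r-1})(uw)$. Hence $(1-z)\Theta^{-1}(du\cdot w)=[u,w]$, and

$$
(1-z)b(xy)=-[mx,y]-(-1)^{|x|}[x,my]=-b'(1-z)(xy).
$$

## References

1. M. Barr, *Harrison homology, Hochschild homology and triples*, J. Algebra 8 (1968), 314–323.
2. Yu. Berest, G. Felder, S. Patotski, A. C. Ramadoss, T. Willwacher, *Representation homology, Lie algebra cohomology and derived Harish-Chandra homomorphism*, arXiv:1410.0043.
3. Yu. Berest, A. C. Ramadoss, Y. Zhang, *Dual Hodge decompositions and derived Poisson brackets*, arXiv:1605.01962.
4. N. Bergeron, H. L. Wolfgang, *The decomposition of Hochschild cohomology and Gerstenhaber operations*, J. Pure Appl. Algebra 104 (1995), 243–265.
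5. D. Burghelea, M. Vigué-Poirrier, *Cyclic homology of commutative algebras I*, Lecture Notes in Math. 1318, Springer, 1988, 51–72.
6. R. Campos, D. Petersen, D. Robert-Nicoud, F. Wierstra, *Lie, associative and commutative quasi-isomorphism*, arXiv:1904.03585.
7. B. L. Feigin, B. L. Tsygan, *Additive K-theory*, in Lecture Notes in Math. 1289, Springer, 1987.
8. J. Fulman, *Affine shuffles, shuffles with cuts, the Whitehouse module, and patience sorting*, arXiv:math/9910087.
9. M. Gerstenhaber, S. D. Schack, *A Hodge-type decomposition for commutative algebra cohomology*, J. Pure Appl. Algebra 48 (1987), 229–247.
10. G. Ginot, *On the Hochschild and Harrison (co)homology of $C_\infty$-algebras and applications to string topology*, in *Deformation Spaces*, Vieweg+Teubner, 2010.
11. J. T. Griffin, *Operadic comodules and (co)homology theories*, arXiv:1403.4831.
12. A. Hamilton, A. Lazarev, *Cohomology theories for homotopy algebras and noncommutative geometry*, arXiv:0707.3937.
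13. M. Kontsevich, *Formal (non)commutative symplectic geometry*, The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993, 173–187.
14. J.-L. Loday, *Opérations sur l'homologie cyclique des algèbres commutatives*, Invent. Math. 96 (1989), 205–230.
15. J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.
16. R. McCarthy, *On operations for Hochschild homology*, Comm. Algebra 21 (1993), 2947–2965.
17. T. Natsume, S. D. Schack, *A decomposition for the cyclic cohomology of a commutative algebra*, J. Pure Appl. Algebra 61 (1989), 273–282.
18. D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970), 65–87.
19. S. Whitehouse, *The Eulerian representations of $\Sigma_n$ as restrictions of representations of $\Sigma_{n+1}$*, J. Pure Appl. Algebra 115 (1997), 309–320.
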